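\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\vp}{\varphi}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{On the best constant in the maximal Khintchine inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The expected largest absolute partial sum of a Rademacher
series is at most $C=1.28139\ldots$ times the standard deviation of the
series, and no smaller constant will do. This settles, for the first
moment, a problem posed by Graversen \& Peskir. The constant is the
maximum over $x\ge0$ of $E[\max_{t\le1}|x+B_t|]/\sqrt{1+x^2}$, where $B$
is Brownian motion, and it is approached by walks that take one large
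step followed by many small ones. It is also the best constant for
arbitrary independent symmetric summands. Without the absolute value,
the best constant is $\sqrt{2/\pi}$. The proof replaces each step by a
Brownian segment of slightly larger variance, and pays for the added
variance with the overshoots of the walk over its running maximum.
\end{abstract}

\section{Introduction}

Graversen \& Peskir (\cite{GP}, 1998) ask for the least constant $K_p$
in the {\em maximal Khintchine inequality}
\[
\Big(E\big[\max_{k\le n}|S_k|^p\big]\Big)^{1/p}\le K_p\,\sigma ,
\qquad S_k=\sum_{i\le k}a_i\varepsilon_i,\quad \sigma^2=\sum_{i\le n}a_i^2 .
\]
Here the $\varepsilon_i$ are independent fair signs, $S_0=0$, and both
$n$ and the real coefficients $a_i$ are arbitrary. For the last sum $S_n$
alone, the best upper and lower constants are known from the work of
Szarek (\cite{Sz}, 1976) and Haagerup (\cite{Ha}, 1981).

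Graversen \& Peskir conjecture that $K_p$ is given by standard Brownian
motion $B$ on $[0,1]$. They concentrate on $p=1$, where the conjectured
value is $\sqrt{\pi/2}=1.2533\ldots$, and prove this bound up to an error
that vanishes with $\max_i|a_i|/\sigma$. Peskir \cite{Pe} then shows that
the conjecture fails for $p$ near $1$, using a multiple-reflection formula
for Brownian motion with an arbitrary starting point. In the other
direction, Dubins \& Schwarz (\cite{DS}, 1988) find the best constant over
all martingales, which gives $K_1\le\sqrt2$. We know of no better
published upper bound.

The purpose of this article is to determine $K_1$. For $x\ge0$ put
\begin{equation}\label{F}
F(x)=E\big[\max_{t\le1}|x+B_t|\big]
=x+\sqrt{\frac2\pi}+4\sum_{j\ge1}\frac{(-1)^{j-1}}{4j^2-1}\,E[(B_1-2jx)_+],
\end{equation}
where the series is a case of Peskir's formula, recalled in (\ref{V})
below. Define
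\begin{equation}\label{C}
C=\max_{x\ge0}\frac{F(x)}{\sqrt{1+x^2}}=1.28139\ldots
\end{equation}
The maximum is attained at $x^*\approx1.171$.

\begin{theorem}\label{main}
{\em (i)} For all $n$ and $a_1,\dots,a_n$, \ $E[\max_{k\le n}|S_k|]\le C\sigma$.

\noindent{\em (ii)} If $a_1=x^*$ and $a_2=\dots=a_n=(n-1)^{-1/2}$, then
$E[\max_{k\le n}|S_k|]/\sigma\to C$ as $n\to\infty$. Thus $K_1=C$.
\end{theorem}

\begin{corollary}\label{sym}
If $\xi_1,\dots,\xi_n$ are independent, symmetric and square-integrable, then
\[
E\big[\max_{k\le n}|\xi_1+\dots+\xi_k|\big]\le
C\sqrt{\mathrm{Var}(\xi_1+\dots+\xi_n)},
\]
and $C$ is best possible.
\end{corollary}

Part (ii) of the theorem is immediate from Donsker's theorem, and in view
of \cite{Pe} we claim no novelty for it. Our contribution is part (i).
Its proof also shows that large steps are of no advantage to a walk that
starts far enough from the origin.

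\begin{theorem}\label{far}
If $x\ge1.13\,\sigma$, then
$E[\max_{0\le k\le n}|x+S_k|]\le E[\max_{t\le\sigma^2}|x+B_t|]$.
\end{theorem}

\begin{corollary}\label{one}
$E[\max_{0\le k\le n}S_k]\le\sqrt{2/\pi}\,\sigma$, and $\sqrt{2/\pi}$ is
best possible.
\end{corollary}

For general mean-zero martingales the constant in Corollary \ref{one} is
$1$, by \cite{DS}.

\medskip
\noindent{\bf Comment on the method}. As in Lindeberg's proof of the
central limit theorem, we replace the steps one at a time by Brownian
segments. For some positions of the walk, however, a step $\pm a$ is worth
more than a Brownian segment of length $a^2$. We therefore lengthen the
segment by an amount $\delta$. The longer segment is worth distinctly more
than the step when the walk is close to its running maximum, since the
step then overshoots. Because the coefficients are fixed in advance, the
total added length is deterministic, and its price can be compared with
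the expected gain from the overshoots. The gain suffices if the first step
is large. The remaining walks are handled by induction, with a device of
Dubins \& Schwarz \cite{DS}: replace the standard deviation by a linear
cost for variance, and wait until the walk is at a fixed distance from the
origin.

\section{Gaussian majorants and overshoots - Proofs}

We may assume that all $a_i$ are positive. Let $\vp_t$ be the density of
$B_t$, and $\vp=\vp_1$. The numerical bounds below require only values of
elementary functions and of the normal distribution function at the
indicated points.

\subsection{Proof of Theorem \ref{far} and its corollary}

Let $A_t(y)=2E[(B_t-y)_+]$, so that $\partial_tA_t(y)=\vp_t(y)$ and
$A_t'(y)=-2P(B_t>y)$. For $t,z>0$ and all real $y$, define
\begin{equation}\label{V}
V_t(y,z)=z+\sum_{j\ge0}\frac{(-1)^j}{2j+1}
\Big[A_t\big((2j+1)z-y\big)+A_t\big((2j+1)z+y\big)\Big].
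\end{equation}
The multiple-reflection formula \cite{Pe} states that
\[
V_t(y,z)=E\big[z\vee\max_{u\le t}|y+B_u|\big]\qquad\mbox{for }|y|\le z .
\]
In particular $F(x)=V_1(x,x)$. For a starting point $x>0$ write
\[
X_k=x+S_k,\qquad Z_k=\max_{0\le j\le k}|X_j|,\qquad
R_k=Z_k-|X_k|,\qquad s_k=\sum_{i\le k}a_i^2 .
\]
Proposition \ref{prop} will provide times $t_k$ for which
$V_{t_k}(X_k,Z_k)$ majorizes $Z_k$ and has decreasing expectation. We
prepare for it with five lemmas. The first says that the walk is often
near its running maximum. Its proof by induction on the number of steps
follows a scheme used for Rademacher tails in \cite{BGH}.

\begin{lemma}\label{ball}
Let $u>0$.

\noindent{\em (i)} $P(\max_{0\le j\le k}S_j<u)\ge u/\sqrt{u^2+3s_k}$.

\noindent{\em (ii)} If $x\ge5/6$ and $s_k\le1$, then
$P(R_k<u)\ge(1-4\cdot10^{-6})\,u/\sqrt{u^2+3s_k}$.
\end{lemma}

\pf (i) The case $k=0$ is trivial. For $k\ge1$ put $a=a_1$ and
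$s'=s_k-a^2$, condition on $\varepsilon_1$, and apply the induction
hypothesis to the other steps. If $u>a$, the probability is at least
\[
u\sum_\pm\frac{u\pm a}{2u}\big((u\pm a)^2+3s'\big)^{-1/2}
\ge u\,(u^2+3a^2+3s')^{-1/2},
\]
by Jensen's inequality with the weights $(u\pm a)/2u$. If $u\le a$, it is
at least $\frac{u+a}2((u+a)^2+3s')^{-1/2}$. This suffices, because
$(u+a)/2\ge u$ and $(u+a)^2\le u^2+3a^2$.

(ii) Consider the events
\[
G_1=\{\max_{0\le j\le k}X_j<X_k+u\},\qquad
G_2=\{\min_{0\le j\le k}X_j\ge-5x\}.
\]
Part (i), applied to the reversed walk, gives
$P(G_1)\ge u/\sqrt{u^2+3s_k}$. The maximal form of Hoeffding's inequality
gives $P(G_2)\ge1-e^{-18x^2}\ge1-4\cdot10^{-6}$. Both events are
increasing in the signs, so $P(G_1\cap G_2)\ge P(G_1)P(G_2)$ by Harris'
inequality \cite{Har}.

Let $N$ be the first $j$ with $X_j\le-x$, and obtain $X'$ from $X$ by
reversing all steps after $N$. Then $X'$ has the law of $X$, and it is
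enough to show that $\max_{j\le k}|X'_j|<|X'_k|+u$ on $G_1\cap G_2$. This
is clear if $N>k$. Otherwise put $L=u-X'_k=X_k+u-2X_N$. Since $X_k+u>x$,
we have $L>3x$. For $j<N$, $-x<X_j'<X_k+u<L$. For $N\le j\le k$,
\[
-X'_j=X_j-2X_N<L\qquad\mbox{and}\qquad X'_j\le-2x+5x<L .
\]
Hence $\max_{j\le k}|X'_j|<L\le|X'_k|+u$. \done

Next we bound the error of the trapezoidal rule for a normal density.

\begin{lemma}\label{trap}
For $\tau>0$ and $0<\beta\le y$,
\[
\int_{y-\beta}^{y+\beta}\vp_\tau\le
\Big(2\beta+\gamma(y,\tau)\frac{\beta^3}{y^2}\Big)
\frac{\vp_\tau(y-\beta)+\vp_\tau(y+\beta)}2,
\quad\mbox{where}\quad
\gamma(y,\tau)=\min\Big\{\frac15,\frac{y}{3\sqrt{\tau+y^2}}\Big\}.
\]
\end{lemma}

\pf Put $f(u)=\vp_\tau(y-u)+\vp_\tau(y+u)$, $\chi=y^2/\tau$ and
$\ell=\chi(1-\tanh\chi)$. We first check that
\begin{equation}\label{ell}
\ell\le0.28,\qquad \ell\le0.47\sqrt{\chi/(1+\chi)} .
\end{equation}
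With $w=2\chi$, these say that $w\le0.28(e^w+1)$ and that
$g(w)=0.47(e^w+1)-\sqrt{w^2+2w}\ge0$. The former follows from the tangent
to $e^w$ at $w=1.275$. The latter follows from $g(0.9)>0.01$,
$|g'(0.9)|<0.021$ and $g''\ge0.47$.

For $0\le u\le y$, concavity of $\tanh$ gives
\[
-(\log f)'(u)=\frac u\tau-\frac y\tau\tanh\frac{yu}\tau
\le\frac u\tau(1-\tanh\chi).
\]
Thus $f(u)\le f(\beta)\exp\{\frac k2(1-u^2/\beta^2)\}$ on $[0,\beta]$,
where $k=\ell\beta^2/y^2\le0.28$. Since $e^w\le1+w+0.53w^2$ on $[0,0.14]$,
integration yields $\int_0^\beta f\le\beta f(\beta)(1+1.06k/3)$. This is
the assertion with $2.12\,\ell/3$ in place of $\gamma$, and
$2.12\,\ell/3\le\gamma$ by (\ref{ell}). \done

\noindent{\bf The added time}. Let $0<a\le1$ be the size of a step and
$t>0$ the Brownian time that follows it. Assume that $T=t+a^2\le16/15$,
and put
\[
\alpha=a/\sqrt T,\qquad \rho=0.58\,tT=0.58(1-\alpha^2)T^2\le0.66(1-\alpha^2).
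\]
Call the step {\em short} if $\alpha\le3/4$ and {\em long} otherwise. Let
\[
(\eta,\mu,\nu)=
\begin{cases}(\alpha/12,\ 1,\ 3/2)&\mbox{for a short step,}\\
(1/20,\ 2,\ 2)&\mbox{for a long step,}\end{cases}
\]
and define
\begin{equation}\label{delta}
\kappa=\frac{1-\rho}2+\eta\nu,\qquad \theta_0=\frac{\eta\mu}{2\kappa},\qquad
\delta=\delta(a,t)=a^2(\eta+\kappa\theta_0^2),\qquad v=T+\delta .
\end{equation}
For a short step, $\kappa\ge0.17+0.33\alpha^2+\alpha/8\ge0.598\alpha$. For
a long step, $0.455\le\kappa\le0.6$, and so $\delta\le0.0555a^2$. In both
cases it follows that
\begin{equation}\label{dbound}
\theta_0\le0.11,\qquad \delta\le0.0863\,a^3/\sqrt T,\qquad
\delta\le a^2/15,\qquad v\le16T/15 .
\end{equation}
The gain at distance $r\ge0$ from the running maximum will be measured by
the nonincreasing function
\[
m(r)=\kappa\,\vp_v(r)\big((1-\theta_0)a-r\big)_+^2 .
\]
This notation is in force in Lemmas \ref{onestep}--\ref{pay}. We first
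treat the leading term of (\ref{V}).

\begin{lemma}\label{onestep}
For $r\ge0$,
\[
D(r):=A_v(r)-\tfrac12\big[A_t(r+a)+A_t((r-a)_+)+(a-r)_+\big]
\ \ge\ m(r)+0.112\,t^{3/2}(a-r)_+^2 .
\]
\end{lemma}

\pf Fix $r$ and put $\theta=(1-r/a)_+$. We shrink the step continuously
while increasing the Brownian time. Let
\[
H(h,\tau)=\tfrac12\big[A_\tau(r+h)+A_\tau((r-h)_+)+(h-r)_+\big],
\qquad 0\le h\le a .
\]
Write the interval $[(r-h)_+,r+h]$ as $[y-\beta,y+\beta]$. Thus
$(y,\beta)=(r,h)$ for $h\le r$, and $y=\beta=(r+h)/2$ for $h\ge r$. Then
\begin{equation}\label{dH}
\partial_hH=\int_{y-\beta}^{y+\beta}\vp_\tau,\qquad
\partial_\tau H=\frac{\vp_\tau(y-\beta)+\vp_\tau(y+\beta)}2 .
\end{equation}
Regarding $y$ and $\beta$ as functions of $h$, set
\[
\tau_*(h)=t+\int_h^a2\beta,\qquad
\tau(h)=\tau_*(h)+\int_h^a\gamma(y,\tau_*)\frac{\beta^3}{y^2} .
\]
As $\gamma(y,\tau)\le\gamma(y,\tau_*)$, Lemma \ref{trap} shows that
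$H(h,\tau(h))$ is nonincreasing in $h$. Therefore
$H(a,t)\le A_{\tau(0)}(r)$. We have $\tau_*(0)=T-a^2\theta^2/2$, and we
claim that
\begin{equation}\label{excess}
\tau(0)-\tau_*(0)\le a^2\eta\,(1+\mu\theta-\nu\theta^2).
\end{equation}

For a long step use $\gamma\le1/5$. The left side of (\ref{excess}) is
then at most $a^4/(20r^2)$ if $r\ge a$, and at most
$[r^2+(r+a)^2-4r^2]/20=a^2(1+2\theta-2\theta^2)/20$ if $r<a$.

For a short step use the other bound on $\gamma$. If $r\ge a$, then
$\tau_*+y^2\ge T$, and the left side of (\ref{excess}) is at most
$a^4/(12r\sqrt T)\le a^2\eta$. If $r<a$, then, since $\alpha^2\le9/16$,
\begin{align*}
\tau_*+y^2&\ge T-\tfrac12a^2\theta^2\ge T(1-\tfrac9{32}\theta^2)
\ge T(1+0.18\theta^2)^{-2}&&(h\le r),\\
\tau_*+y^2&\ge t+\tfrac14(r+a)^2\ge T(1-\tfrac9{16}\theta+\tfrac9{64}\theta^2)
\ge T(1+0.32\theta)^{-2}&&(h\ge r).
\end{align*}
The last inequality of the first line is a chord bound for
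$(1-\frac9{32}\theta^2)^{-1/2}$, which is convex in $\theta^2$. That of the
second line reduces to
$0.0775-0.116975\theta+0.0324\theta^2+0.0144\theta^3\ge0$. This cubic
decreases on $[0,1]$ and is positive at $1$. Integrating over the two
ranges of $h$, we bound the left side of (\ref{excess}) by $a^2\eta$ times
\begin{multline*}
(1-\theta)^3(1+0.18\theta^2)+(4\theta-6\theta^2+\tfrac73\theta^3)(1+0.32\theta)\\
=1+\theta+\theta^2\big[-1.72-\tfrac{44}{75}\theta+\tfrac{56}{75}\theta^2
+0.18(1-\theta)^3\big].
\end{multline*}
The bracket is convex on $[0,1]$, with end values $-1.54$ and $-1.56$.
This proves (\ref{excess}).

Let $w_0=\tau_*(0)+a^2\eta(1+\mu\theta-\nu\theta^2)$. By (\ref{delta}) and
(\ref{excess}),
\[
v-w_0=a^2\big[\kappa(\theta-\theta_0)^2+\tfrac12\rho\theta^2\big]\ge0,
\qquad D(r)\ge A_v(r)-A_{w_0}(r)=\int_{w_0}^v\vp_w(r)\,dw .
\]
This settles the case $r\ge a$. If $r<a$, then $w_0\ge\tau_*(0)\ge r^2$,
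and $\vp_w(r)$ decreases in $w$ for $w\ge r^2$. Hence
\[
D(r)\ge(v-w_0)\vp_v(r)\ge m(r)+\tfrac12\rho\,\vp_v(r)(a-r)^2 .
\]
Finally $e^{-r^2/2v}\ge e^{-\alpha^2/2}\ge\sqrt{t/T}$, so
$\frac12\rho\,\vp_v(r)\ge0.29\sqrt{15/16}\,\vp(0)t^{3/2}\ge0.112\,t^{3/2}$.
\done

The other terms of (\ref{V}) use up the term $0.112\,t^{3/2}(a-r)_+^2$ and
leave an error that does not depend on the position.

\begin{lemma}\label{twostep}
If $z\ge5/6$ and $|y|\le z$, then
\[
\frac12\sum_\pm V_t\big(y\pm a,\ z\vee|y\pm a|\big)\le V_v(y,z)-m(z-|y|)+\omega,
\qquad \omega=(0.0302\alpha+0.0039)\,a^3T .
\]
\end{lemma}

\pf The functions $u^4\vp(u)$ and $u^4(u^2-1)\vp(u)$ are maximal at
$u^2=4$ and $u^2=(7+\sqrt{33})/2$ respectively. Consequently, for $u>0$,
\begin{equation}\label{power}
\vp_\tau(u)\le0.864\,\tau^{3/2}u^{-4},\qquad
\vp_\tau''(u)\le3.6\,\tau^{1/2}u^{-4}.
\end{equation}

{\em Step 1: an overshoot of size $b\in(0,1]$.} Differentiating (\ref{V})
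shows that $-\partial_zV_t$, evaluated at $(\lambda+u,\lambda)$ with
$u>0$, equals
\[
P(|B_t|<u)+2\sum_{j\ge1}(-1)^jP(|B_t-2j\lambda|<u)\ \ge\
P(|B_t|<u)-2P(|B_t-2\lambda|<u).
\]
Take $\lambda=z+b-u$ and integrate over $0<u<b$. The first term gives
\[
\Gamma(b)=\int_0^bP(|B_t|<u)\,du=A_t(-b)-A_t(0)-b .
\]
By (\ref{power}), the integral of $P(|B_t-2\lambda|<u)$ is at most
$0.864\,t^{3/2}b^2(2z)^{-4}J(b/2z)$, where
\[
J(k)=\int_0^1\!\!\int_{-u}^u\big(1+k(2-2u+w)\big)^{-4}dw\,du .
\]
The function $J$ is convex on $[0,3/5]$, with $J(0)=1$ and
$J(3/5)=0.847\ldots$, so $J(b/2z)\le1$. Since $0.864\,(3/5)^4<0.112$,
\begin{equation}\label{over}
V_t(z+b,z+b)\le V_t(z+b,z)-\Gamma(b)+0.224\,t^{3/2}b^2 .
\end{equation}

{\em Step 2: the distant terms.} Put
$d(r)=A_v(r)-\frac12[A_t(r+a)+A_t(r-a)]$, so that
$D(r)=d(r)+\frac12\Gamma((a-r)_+)$. Let $r\ge5/3$. Then $d(r)=D(r)\ge0$.
For an upper bound, integrate (\ref{dH}) along the curve $\tau=T-h^2$ and
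use (\ref{power}):
\begin{align*}
A_T(r)-H(a,t)&=\int_0^a\frac12\int_{-h}^h(h^2-u^2)\,\vp''_{T-h^2}(r+u)\,du\,dh\\
&\le2.4\int_0^a\frac{h^3\sqrt{T-h^2}}{(r^2-h^2)^2}\,dh
\ \le\ \frac{2.4\sqrt T}{r^4}\int_0^ah^3\,\frac{\sqrt{1-15h^2/16}}{(1-0.36h^2)^2}\,dh .
\end{align*}
The last fraction is maximal at $h^2=67/135$, where it is less than
$1.085$. Moreover,
$A_v(r)-A_T(r)\le0.864\,v^{3/2}\delta r^{-4}\le0.0822\,a^3Tr^{-4}$ by
(\ref{dbound}) and (\ref{power}). Altogether,
\begin{equation}\label{dist}
0\le d(r)\le(0.651\alpha+0.0822)\,a^3T\,r^{-4}\qquad(r\ge5/3).
\end{equation}

{\em Step 3: summation.} Recall that $V_t$ is even in its first argument.
By (\ref{V}) and (\ref{over}), $V_v(y,z)$ minus the left side of the
asserted inequality is at least
\[
\sum_{r=z\pm y}\big[D(r)-0.112\,t^{3/2}(a-r)_+^2\big]
+\sum_{j\ge1}\frac{(-1)^j}{2j+1}\sum_\pm d\big((2j+1)z\pm y\big).
\]
The first sum is at least $m(z-|y|)$, by Lemma \ref{onestep}. In the
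second, discard the terms with even $j$ and apply (\ref{dist}) to the
others. By convexity in $y$,
\[
\sum_{j\ \rm odd}\frac1{2j+1}\sum_\pm\big((2j+1)z\pm y\big)^{-4}
\le\Big(\frac35\Big)^4\sum_{j\ \rm odd}\frac{j^{-4}+(j+1)^{-4}}{2j+1}
<0.1296\cdot0.357 .
\]
So the second sum is at least $-\omega$. \done

The expected gain covers this error and leaves $0.42$ for each unit of
added time.

\begin{lemma}\label{pay}
Let $0\le s\le1-a^2-\frac{15}{16}t$. Let $R\ge0$ be a random variable with
$P(R<u)\ge(1-4\cdot10^{-6})\,u/\sqrt{u^2+3s}$ for all $u>0$. Then
$E[m(R)]\ge0.42\,\delta+\omega$.
\end{lemma}

\pf Put $b=(1-\theta_0)a$ and $I=\int_0^\infty m$. Under the density on
$[0,b]$ proportional to $(b-r)^2$, the mean of $r^2$ is $b^2/10\le a^2/10$.
Since $\vp_v(r)$ is decreasing and is at least
$\vp(0)T^{-1/2}(1-\frac{\delta}{2T})(1-\frac{r^2}{2T})$, we get
\[
\int_0^\infty r^2m(r)\,dr\le\frac{a^2}{10}I,\qquad
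I\ge\frac{\vp(0)\kappa b^3}{3\sqrt T}\,W,\qquad\mbox{where }\
W=1-\frac{\alpha^2}{20}-\frac\delta{2T}.
\]
Now $E[m(R)]=\int_0^\infty P(R<u)(-m'(u))\,du$. Under the probability
density $-um'(u)/I$, the mean of $u^2$ is at most $3a^2/10$. Jensen's
inequality and $\vp(0)/(6\sqrt3)=0.038388\ldots$ therefore give
\begin{equation}\label{gain}
E[m(R)]\ge\frac{(1-4\cdot10^{-6})\,I}{\sqrt{3s+3a^2/10}}
\ge\frac{0.03838\cdot2\kappa(1-\theta_0)^3\,W}{\sqrt{1-0.9a^2-\frac{15}{16}t}}
\cdot\frac{a^3}{\sqrt T}.
\end{equation}

{\em Short steps.} Here $2\kappa(1-\theta_0)^3\ge2\kappa-6\kappa\theta_0=1-\rho$.
By (\ref{dbound}), $0.03838\,W\ge0.0366$ and
$0.42\,\delta\le0.0366\,a^3/\sqrt T$. Also
$1-0.9a^2-\frac{15}{16}t\le q^2$, where $q=\sqrt{1-0.916T}$. So it is
enough to prove that $1-\rho\ge q+(0.826\alpha+0.107)\,qT^{3/2}$, that is,
\[
1-q\ge0.58T^2+\big(0.826\,\alpha qT^{3/2}-0.58\,\alpha^2T^2\big)+0.107\,qT^{3/2}.
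\]
The quadratic in $\alpha$ in parentheses is at most $0.295\,q^2T$. The last
term is at most $0.056T$, because $q\sqrt T\le1/(2\sqrt{0.916})$. After the
substitution $T=(1-q^2)/0.916$, the right side is at most
$(1-q^2)(0.753-0.369q^2)$. This is at most $1-q$, since the maximum of
$(1+q)(0.753-0.369q^2)$ over $q\ge0$ is $0.994\ldots$, attained at
$q=0.556\ldots$

{\em Long steps.} Here
$2\kappa(1-\theta_0)^3=0.9-\rho+0.005(3-\theta_0)/\kappa\ge0.924-\rho$ and
$W\ge1-0.078\alpha^2$. With $q=\sqrt{1-0.9T}$, it is enough to prove that
\begin{multline}\label{long}
0.03838\,(1-0.078\alpha^2)\big(0.924-0.58(1-\alpha^2)T^2\big)\\
\ge q\big[0.02331/\alpha+(0.0302\alpha+0.0039)T^{3/2}\big]
\end{multline}
for $3/4\le\alpha\le1$ and $0<T\le16/15$. The left side is concave in
$\alpha^2$ and the right side is convex in $\alpha$. Evaluation at
$\alpha=3/4$ and $\alpha=1$ shows that
\[
\mbox{left side}\ge\min\{0.0326,\ 0.0339-0.0094T^2\},\qquad
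\mbox{right side}\le\Lambda:=q\,(0.0312+0.027T^{3/2}).
\]
From $q\le1-0.45T$ and $q\sqrt T\le0.528$ we get $\Lambda\le0.0315$, which
settles (\ref{long}) for $T\le1/2$. For $T\ge1/2$ use in addition
$q\le(0.36+q^2)/1.2$ and $q\sqrt T\le0.65q^2+0.385T$. These give
\[
\Lambda-(0.0339-0.0094T^2)\le0.00146-0.00585T+0.004T^2 .
\]
This convex quadratic is negative at both $T=1/2$ and $T=16/15$. \done

We can now choose the times. Suppose that $s_n<1$, and define backwards
\[
t_n=1-s_n,\qquad \delta_k=\delta(a_k,t_k),\qquad t_{k-1}=t_k+a_k^2+\delta_k .
\]
By (\ref{dbound}) and backward induction, $0<t_k\le\frac{16}{15}(1-s_k)$.
In particular $t_k+a_k^2\le16/15$, so the definition makes sense. Moreover
$t_0=1+\Delta$, where $\Delta=\sum_k\delta_k\le1/15$.

\begin{proposition}\label{prop}
Let $x\ge5/6$ and $s_n<1$, and put $Q_k=V_{t_k}(X_k,Z_k)$. Then

\noindent{\em (i)} $Q_k\ge Z_k$;

\noindent{\em (ii)} $E[Q_k]\le E[Q_{k-1}]-0.42\,\delta_k$ for $1\le k\le n$;

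\noindent{\em (iii)} $E[Z_n]\le F(x)+\frac2{45}\big(\vp(2x)-\vp(2.26)\big)_+$.
This bound also holds when $s_n=1$.
\end{proposition}

\pf Claim (i) is clear from the probabilistic meaning of $V$. Lemma
\ref{twostep}, with $a=a_k$ and $t=t_k$, gives
\[
E[Q_k\mid\varepsilon_1,\dots,\varepsilon_{k-1}]\le Q_{k-1}-m(R_{k-1})+\omega .
\]
Since $s_{k-1}\le1-a_k^2-\frac{15}{16}t_k$, Lemmas \ref{ball}(ii) and
\ref{pay} yield (ii). Summing over $k$,
\[
E[Z_n]\le V_{1+\Delta}(x,x)-0.42\,\Delta .
\]
By (\ref{V}),
\[
\partial_wV_w(x,x)=\vp_w(0)+2\sum_{j\ge1}\frac{(-1)^{j-1}}{4j^2-1}\vp_w(2jx)
\le\vp_w(0)+\tfrac23\vp_w(2x).
\]
The right side decreases in $w$, because $(u^2-1)\vp(u)<\vp(0)$ for all
$u$. Thus $V_{1+\Delta}(x,x)\le F(x)+\Delta(\vp(0)+\frac23\vp(2x))$. As
$\vp(0)+\frac23\vp(2.26)=0.4196\ldots<0.42$ and $\Delta\le1/15$, claim
(iii) follows. It extends to $s_n=1$ by continuity in the coefficients.
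\done

\noindent{\bf Concluding the proof of Theorem \ref{far}}. Scale so that
$\sigma=1$. For $x\ge1.13$ the second term in Proposition \ref{prop}(iii)
vanishes. \done

\noindent{\bf Proof of Corollary \ref{one}}. If $\sigma=1$ and $x\ge1.13$,
Theorem \ref{far} gives $E[\max_kS_k]\le F(x)-x$. By (\ref{F}), this tends
to $\sqrt{2/\pi}=E[\max_{t\le1}B_t]$ as $x\to\infty$. Equal coefficients
approach the bound, by Donsker's theorem; the maxima are uniformly
integrable by Doob's $L_2$ inequality. \done

\subsection{Proof of Theorem \ref{main} and its corollary}

The second term in Proposition \ref{prop}(iii) is present only when $x$ is
well below $x^*$, where (\ref{C}) leaves room for it.

\begin{lemma}\label{room}
If $x\ge5/6$ and $s_n=1$, then $E[Z_n]\le C\sqrt{1+x^2}$.
\end{lemma}

\pf For $x\ge1.13$ use Theorem \ref{far} and (\ref{C}). For the remaining
range put
\[
c=\frac{F(1.13)}{\sqrt{1+1.13^2}}=1.2812\ldots\le C,\qquad
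g(x)=c\sqrt{1+x^2}-F(x)-\tfrac2{45}\big(\vp(2x)-\vp(2.26)\big).
\]
By Proposition \ref{prop}(iii), it is enough to show that $g\ge0$ on
$[5/6,1.13]$. The derivatives of the series in (\ref{F}) are alternating
series with decreasing terms, so
\[
F'(x)\ge1-\tfrac83P(B_1>2x),\qquad F''(x)\le\tfrac{16}3\vp(2x).
\]
Hence
\[
(1+x^2)^{3/2}g''(x)\ge c-(1+x^2)^{3/2}\,\frac{232+32x^2}{45}\,\vp(2x).
\]
The subtracted term has logarithmic derivative at most
$3x+\frac{64}{232}x-4x<0$, and it is less than $1.24$ at $x=5/6$. So $g$
is convex on $[5/6,\infty)$. Also $g(1.13)=0$ and
\[
g'(1.13)\le\frac{1.282\cdot1.13}{\sqrt{1+1.13^2}}-1+\tfrac83P(B_1>2.26)
+\tfrac8{45}\cdot1.13\,\vp(2.26)<0.9601-1+0.0318+0.0063<0 .
\]
It follows that $g\ge0$ on $[5/6,1.13]$. \done

\noindent{\bf Concluding the proof of Theorem \ref{main}}. We prove (i) by
induction on $n$. The case $n=1$ is trivial. Let $n\ge2$ and $\sigma=1$.

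Suppose first that $a_1\ge C/2$. Since $C>1.281$, the ratio
$x=a_1/\sqrt{1-a_1^2}$ exceeds $5/6$. By symmetry we may condition on
$\varepsilon_1=1$. Lemma \ref{room}, applied to the rescaled remaining
steps, gives
\[
E\big[\max_k|S_k|\big]\le\sqrt{1-a_1^2}\cdot C\sqrt{1+x^2}=C .
\]

Suppose next that $a_1<C/2$. Let $N$ be the first $k$ with $|S_k|\ge C/2$,
and $N=\infty$ if there is none. Then $N\ge2$. On $\{N=k\}$ the maximum of
$|S_j|$ is attained at or after time $k$. Its conditional law is that of
the maximal absolute partial sum for the $n-k+1<n$ coefficients
$|S_k|,a_{k+1},\dots,a_n$. By the induction hypothesis and
$\sqrt u\le(1+u)/2$, on this event
\[
E\big[\max_j|S_j|\ \big|\ \varepsilon_1,\dots,\varepsilon_k\big]
\le C\sqrt{S_k^2+1-s_k}
\le\frac C2\,E\big[1+S_n^2\ \big|\ \varepsilon_1,\dots,\varepsilon_k\big].
\]
On $\{N=\infty\}$ we have $\max_j|S_j|<C/2\le\frac C2(1+S_n^2)$. Summing
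over the values of $N$ gives $E[\max_j|S_j|]\le\frac C2E[1+S_n^2]=C$.

For (ii), Donsker's theorem and uniform integrability give
$E[\max_k|S_k|]\to F(x^*)$, while $\sigma^2=1+(x^*)^2$. \done

\noindent{\bf Proof of Corollary \ref{sym}}. The vector $(\xi_i)$ has the
law of $(\varepsilon_i|\xi_i|)$, with signs independent of the $\xi_i$.
Apply Theorem \ref{main} conditionally on the $|\xi_i|$, and then Jensen's
inequality. Sharpness follows from Theorem \ref{main}(ii). \done

\noindent{\bf Remark}. To justify the numerical value in (\ref{C}), note
that the proof of Theorem \ref{main}(i) is unchanged if the maximum in
(\ref{C}) is restricted to $x\ge5/6$. The argument for (ii) applies to
every $x\ge0$, so the two maxima agree. By the computation in Lemma
\ref{room}, $c\sqrt{1+x^2}-F(x)$ is strictly convex on $[5/6,\infty)$ for
every $c\ge1.28$. Hence a critical point of $F(x)/\sqrt{1+x^2}$ in that
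range, with value at least $1.28$, is the maximizer. There is such a point
between $1.17$ and $1.18$, where $(1+x^2)F'(x)-xF(x)$ changes sign. In the
walks of Theorem \ref{main}(ii), the first step carries about $58\%$ of
the variance.

\section{An open problem: other exponents}

For $0<p<2$, one large step followed by many small ones gives
\[
K_p\ge\sup_{x\ge0}\frac{\big(E[\max_{t\le1}|x+B_t|^p]\big)^{1/p}}{\sqrt{1+x^2}} .
\]
Theorem \ref{main} says that equality holds at $p=1$. We do not know
whether it holds for the other exponents in this range. Our argument uses
the linearity of the reward: an overshoot of a given size is worth
essentially the same at every level, so Lemma \ref{ball} needs to control
only the distance to the running maximum. For $p\ne1$ its worth depends on
the level, and the same approach would call for an estimate of the joint
law of $R_k$ and $Z_k$.

\begin{thebibliography}{9}

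\bibitem{BGH} Bobkov, S. G., G\"otze, F. \& Houdr\'e, C. (2001). On
Gaussian and Bernoulli covariance representations. {\em Bernoulli}
{\bf 7}, 439--451.

\bibitem{DS} Dubins, L. E. \& Schwarz, G. (1988). A sharp inequality for
sub-martingales and stopping-times. {\em Ast\'erisque} {\bf 157--158},
129--145.

\bibitem{GP} Graversen, S. E. \& Peskir, G. (1998). Extremal problems in
the maximal inequalities of Khintchine. {\em Math. Proc. Cambridge Philos.
Soc.} {\bf 123}, 169--177.

\bibitem{Ha} Haagerup, U. (1981). The best constants in the Khintchine
inequality. {\em Studia Math.} {\bf 70}, 231--283.

\bibitem{Har} Harris, T. E. (1960). A lower bound for the critical
probability in a certain percolation process. {\em Proc. Cambridge Philos.
Soc.} {\bf 56}, 13--20.

\bibitem{Pe} Peskir, G. L\'evy--Khintchine inequalities, multiple
reflection, and Brownian motion. Available at\\
{\tt personalpages.manchester.ac.uk/staff/goran.peskir/multiple.pdf}.

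\bibitem{Sz} Szarek, S. J. (1976). On the best constants in the Khinchin
inequality. {\em Studia Math.} {\bf 58}, 197--208.

\end{thebibliography}
\end{document}
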